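\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Hm}{\mathscr{H}^m}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\without}{\sim}
\DeclareMathOperator{\pt}{pt}
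\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Pointwise differentiability of sets\\ by comparison of polynomial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne's main theorem on pointwise differentiability of higher order for
arbitrary subsets of Euclidean space is derived from one estimate for the
difference of two approximating polynomial graphs. Beyond calculus, the proof
uses only the classical theorems of Egorov, Lebesgue, Rademacher, and Whitney.
In the H\"older case it yields rectifiability without an exceptional set.

The application to stationary varifolds also receives a short proof, in which
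an explicit barrier replaces multiple valued functions.
\end{abstract}

\paragraph{MSC-classes 2010} 51M05 (Primary); 26B05, 49Q20 (Secondary).

\section{Introduction}

\emph{In the entire paper, $k$ and $n$ are positive integers, $m$ is an integer
with $0 \le m \le n$, $A \subset \R^n$, and $0 \le \alpha \le 1$; the symbol
$\gamma$ stands for $k$ when $\alpha = 0$ and for $(k,\alpha)$ when
$\alpha > 0$.} The aim is a short proof of the main result of Menne
\cite{Men19}. That result is recalled in Subsection~\ref{sub:theory}, the
method is compared with earlier work in Subsection~\ref{sub:method}, and
Subsection~\ref{sub:varifolds} concerns varifolds. The theorems keep the
letters they have in \cite{Men19}; no result of that paper is assumed.

\subsection{Notation}

The conventions are those of Federer \cite{Fed69} and, for varifolds, of Allard
\cite{All72}. In particular, $\U(a,r)$ and $\B(a,r)$ are open and closed balls,
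$\G(n,m)$ is the space of $m$ dimensional subspaces of $\R^n$, and class
$\gamma$ means $\mathscr{C}^k$ or, locally, $\mathscr{C}^{k,\alpha}$.
Orthogonal projection onto $S \in \G(n,m)$ is written $S_\natural$, and the
\emph{graph} of $f : S \to S^\perp$ is $\{ \chi + f(\chi) : \chi \in S \}$. A
plane $S$ is \emph{admissible} for $T \in \G(n,m)$ if $S \in \G(n,m)$ and
$S^\perp \cap T = \{0\}$. For each $T$, at least one of the finitely many $m$
dimensional coordinate planes is admissible. Suprema of empty sets of
nonnegative numbers are $0$.

A function $\omega$ of $r > 0$ with values in $[0,\infty]$ is called
\emph{$\gamma$ small} if
\[
 \lim_{r \to 0+} r^{-k} \omega(r) = 0 \quad \text{when $\alpha = 0$}, \qquad
 \limsup_{r \to 0+} r^{-k-\alpha} \omega(r) < \infty \quad
 \text{when $\alpha > 0$}.
\]
This property is preserved by sums, by constant multiples, and by rescaling
$r$. It implies $i$ smallness for $i = 1, \ldots, k$. Statements containing
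square brackets are to be read twice, once without and once with the bracketed
alternative.

\subsection{The differentiability theory for sets} \label{sub:theory}

\begin{introdefinition}[{see \cite[3.3, 3.12]{Men19}}]
A submanifold $B$ of class $\gamma$ of $\R^n$ is a \emph{model of order
$\gamma$} of $A$ at $a$ if $a \in B$ and, as functions of $r$,
\begin{gather*}
 \sup \{ | \dist(x,A) - \dist(x,B) | : x \in \B(a,r) \}
 \quad \text{is $1$ small}, \\
 \sup \{ \dist(x,B) : x \in A \cap \B(a,r) \} \quad \text{is $\gamma$ small}.
\end{gather*}
The model is \emph{strong} if the first function is $\gamma$ small as well. The
set $A$ is \emph{pointwise [strongly pointwise] differentiable of order
$\gamma$ at $a$} if it has a [strong] model of order $\gamma$ there.

The domain of $\pt \Der^k A$ consists of the pairs $(a,S)$ such that $A$ is
pointwise differentiable of order $k$ at $a$ and $S$ is admissible for
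$\Tan(A,a)$. Its value at $(a,S)$ is $\Der^k (f \circ S_\natural)(a)$, where
$f : S \to S^\perp$ is any function of class $k$ whose graph is a model of
order $k$ of $A$ at $a$. Finally, $\pt \Der^0 A(a,S) = S^\perp_\natural(a)$ for
$a \in \Clos A$ and every subspace $S$.
\end{introdefinition}

That the differentials are well defined, and that polynomial graphs suffice as
models, is verified in \ref{rem:differentials}.

\begin{citing}[Theorem B, see \ref{thm:borel}, \ref{thm:cover},
\ref{thm:contact}, and \ref{cor:rademacher}]
Suppose $X$ consists of the points $a$ at which $A$ is pointwise [strongly
pointwise] differentiable of order $\gamma$ and $\dim \Tan(A,a) = m$. Let $Y$
be the corresponding set for order $1$, and let $\tau(a) = \Tan(A,a)$ for
$a \in Y$.

Then the following statements are true.
\begin{enumerate}
\item[(1)] $X$ and $Y$ are Borel sets, $\tau : Y \to \G(n,m)$ is a Borel
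function, and $\pt \Der^i A$ is a Borel function with Borel domain for
$i = 1, \ldots, k$.
\item[(2)] Countably many $m$ dimensional submanifolds of class $\gamma$ cover
$\Hm$ almost all of $X$. If $\alpha > 0$, they may be chosen to cover all of
$X$.
\item[(3)] For every $m$ dimensional submanifold $B$ of class $\gamma$ and
$\Hm$ almost all $a \in B \cap X$, one has
$\pt \Der^i A(a,\cdot) = \pt \Der^i B(a,\cdot)$ for $i = 0, \ldots, k$ and
\begin{gather*}
 \lim_{r \to 0+} r^{-k-\alpha}
 \sup \{ \dist(x,B) : x \in A \cap \B(a,r) \} = 0. \\
 \Big[ \lim_{r \to 0+} r^{-k-\alpha}
 \sup \{ | \dist(x,A) - \dist(x,B) | : x \in \B(a,r) \} = 0. \Big]
\end{gather*}
\item[(4)] In case $\alpha = 1$, at $\Hm$ almost every point of $X$ the set $A$
is pointwise [strongly pointwise] differentiable of order $k+1$.
\end{enumerate}
\end{citing}

This is \cite[Theorem B]{Men19}, with the second sentence of (2) added.

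\subsection{The method and its antecedents} \label{sub:method}

The proof in \cite{Men19} starts from a characterisation of both concepts by
projections of $A$. Statement (1) is deduced from the Lusin--Souslin theorem on
injective images of Borel sets. For (2), first order rectifiability of $X$ is
established, differentiability is transferred from $A$ to functions
parametrising pieces of $X$, and Isakov's theorem \cite{Isa87} on approximate
differentiability is applied to these. Statement (3) requires a further
sequence of auxiliary functions, and (4) the Lusin type approximation of class
$(k,1)$ by class $k+1$. Isakov's theorem is also employed in Santilli's
approximate theory \cite{San19}.

These steps can be bypassed. By definition, $A$ passes within $o(r)$ of every
point of its model in $\U(a,r)$. The polynomials belonging to two points at
distance $r$ can therefore be compared by evaluating both \emph{on $A$},
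however sparse $X$ may be near those points. This is
Lemma~\ref{lem:comparison}. For equal base points it gives uniqueness and a
Cauchy property, from which (1) follows by compactness. For distinct base
points it gives the hypothesis of Whitney's extension theorem, hence (2).
Uniqueness for the set $A \cap B$ and Lebesgue's density theorem yield (3), and
(4) reduces to Rademacher's theorem.

Obtaining Whitney's conditions by comparing polynomials at nearby points is a
classical device for functions, see Calder\'on and Zygmund \cite{CZ61} and Liu
and Tai \cite{LT94}. Menne used Whitney's theorem for distributions in
\cite[Theorem B]{Men21}, likewise without exceptional set. Related comparisons
appear in Del Nin and Idu \cite{DI19} and Idu and Maiale \cite{IM26} for sets
of finite measure, and in Brena, De Lellis, and Franceschini \cite{BDF25} for
stationary varifolds. The point here is that, for arbitrary sets, the
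definition itself supplies the comparison, and that the same estimate settles
the Borel properties. Smaller borrowings are recorded in remarks.

\subsection{Stationary varifolds} \label{sub:varifolds}

\begin{citing}[Theorem C, see \ref{thm:varifold}]
Suppose $m \ge 2$, $S \in \G(n,m)$, and $A = \spt \|V\|$ for an $m$ dimensional
stationary integral varifold $V$ in $\R^n$.

Then, at $\Hm$ almost every point of $A \cap S$, the plane $S$ is a strong
model of $A$ of every positive integer order.
\end{citing}

The main difficulty is to bound the holes of $A$. In \cite{Men19} this is done
through \cite[10.4]{KM17}, which depends on Almgren's multiple valued
functions. Lemma~\ref{lem:holes} does it with one test vector field, and
integrality is thereby weakened to a lower density bound. For integral
varifolds much more has since been obtained, namely smooth rectifiability
\cite{BDF25} and, according to the preprint \cite{OAI26}, regularity almost
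everywhere. Neither result is used.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} restates the definitions in terms of a transitive
relation. Section~\ref{sec:comparison} contains the comparison estimate and
Section~\ref{sec:theory} the proof of Theorem~B. Theorem~C is treated in
Section~\ref{sec:varifolds}, which depends only on \ref{def:contact} and
\ref{lem:contact}. The appendix lists the standard results employed.

\section{Preliminaries} \label{sec:prelim}

This section introduces a relation of one-sided contact and expresses the
theorems of Taylor and Lebesgue in terms of it. Whitney's theorem is stated at
the end.

\begin{definition} \label{def:contact}
Suppose $B \subset \R^n$ and $a \in \Clos A \cap \Clos B$.

Then one lets
\[
 e(A,B,r) = \sup \{ \dist(x,B) : x \in A \cap \U(a,r) \}
\]
and writes \emph{$A \prec_\gamma B$ at $a$} if $e(A,B,\cdot)$ is $\gamma$
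small. Passing to the closures of $A$ and $B$ does not change $e$.
\end{definition}

\begin{lemma} \label{lem:contact}
Suppose $a$ belongs to the closures of $A$, $B$, and $C$.

Then the following statements hold at $a$.
\begin{enumerate}
\item[(1)] $A \prec_\gamma B \prec_\gamma C$ implies $A \prec_\gamma C$.
\item[(2)] With $d(r) = \max \{ e(A,B,r), e(B,A,r) \}$, one has
\[
 d(r) \le \sup \{ | \dist(x,A) - \dist(x,B) | : x \in \U(a,r) \} \le d(2r).
\]
Hence a submanifold $B$ of class $\gamma$ containing $a$ is a [strong] model of
order $\gamma$ if and only if $A \prec_\gamma B \prec_1 A$
[$A \prec_\gamma B \prec_\gamma A$].
\item[(3)] $A \prec_1 B$ implies $\Tan(A,a) \subset \Tan(B,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x \in \U(a,r)$, a point of $\Clos B$ nearest to $x$ lies in $\U(a,2r)$, so
\[
 \dist(x,C) \le \dist(x,B) + e(B,C,2r).
\]
This gives (1). Taking $C = A$ and exchanging $A$ and $B$ gives the upper bound
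in (2); the lower bound is evident. For (3), if $x_j \in A$, $x_j \to a$, and
$t_j (x_j - a) \to v$ with $t_j > 0$, choose $y_j \in \Clos B$ with
$|y_j - x_j| = o(|x_j - a|)$. Then $y_j \to a$ and $t_j (y_j - a) \to v$.
\end{proof}

\begin{remark}
The upper bound in (2) is \cite[3.2]{Men19}.
\end{remark}

\begin{miniremark} \label{mini:taylor}
Suppose $B$ is a submanifold of class $\gamma$, $a \in B$, and $S$ is
admissible for $\Tan(B,a)$. By the inverse function theorem, $B$ agrees near
$a$ with the graph of a function $f : S \to S^\perp$ of class $\gamma$. The
graph $N$ of the Taylor polynomial of degree $k$ of $f$ at $S_\natural(a)$ will
be called the \emph{$k$ jet of $B$ at $(a,S)$}. Taylor's theorem shows that
$B \prec_\gamma N \prec_\gamma B$ at $a$.
\end{miniremark}

\begin{miniremark} \label{mini:density}
Suppose $m \ge 1$, $B$ is an $m$ dimensional submanifold of class $1$, and $E$
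is any subset of $B$. Then \emph{$B \prec_1 E$ at $\Hm$ almost all $a \in E$}.
Indeed, using bi-Lipschitzian charts, one may take $B$ open in $\R^m$ and $E$
relatively closed. The ball $\U(x,\dist(x,E))$ lies in
$\U(a,2|x-a|) \without E$ for $a \in E$. If $a$ is a Lebesgue density point of
$E$, its radius is therefore $o(|x-a|)$ as $x \to a$.
\end{miniremark}

\begin{theorem}[Whitney] \label{thm:whitney}
Suppose $D$ is a bounded subset of $S \in \G(n,m)$, $P_\xi : S \to S^\perp$ is
a polynomial of degree at most $k$ for each $\xi \in D$, and
\[
 \sup \big\{ |\xi-\eta|^i \| \Der^i (P_\xi - P_\eta)(\xi) \| :
 \xi, \eta \in D,\ 0 < |\xi-\eta| \le r,\ i = 0, \ldots, k \big\}
\]
is a $\gamma$ small function of $r$.

Then some $g : S \to S^\perp$ of class $\gamma$ satisfies $g(\xi) = P_\xi(\xi)$
for $\xi \in D$.
\end{theorem}

\begin{proof}
The hypothesis makes $\xi \mapsto P_\xi$ uniformly continuous, so this map
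extends to the compact set $\Clos D$, and the hypothesis persists. Now apply
\cite[3.1.14]{Fed69} if $\alpha = 0$ and \cite[VI.2.3, Theorem 4]{Ste70} if
$\alpha > 0$.
\end{proof}

\section{Comparison of polynomial graphs} \label{sec:comparison}

The estimate underlying Theorem~B is proven in \ref{lem:comparison}. All
notions in that theorem depend on $\Clos A$ only. If $m = 0$, then $X$ and $Y$
equal the countable set of isolated points of $A$, the polynomials involved are
constant, and everything is trivial. \emph{In this section and the next, $A$ is
therefore assumed closed and nonempty, and $m \ge 1$.}

\begin{miniremark} \label{mini:setup}
Let $\Pol$ be the finite dimensional space of polynomial maps $\R^n \to \R^n$
of degree at most $k$. Let $J$ be the closed set of all
$z = (a,S,P) \in \R^n \times \G(n,m) \times \Pol$ with
\[
 P = S^\perp_\natural \circ P \circ S_\natural, \qquad
 P(a) = S^\perp_\natural(a).
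\]
For such $z$, the map $\pi_z = S_\natural + P$ retracts $\R^n$ onto the graph
$M_z$ of $P|S$, and $\pi_z(a) = a$. Define
$\lambda(z) = \Lip ( \pi_z | \B(a,1) )$ and, for $r > 0$,
\begin{align*}
 u(z,r) & = \sup \{ |x - \pi_z(x)| : x \in A \cap \U(a,r) \}, \\
 v(z,r) & = \sup \{ \dist(\pi_z(x),A) : x \in \U(a,r) \}.
\end{align*}
The function $\lambda$ is continuous. As the balls are open, $u(\cdot,r)$ and
$v(\cdot,r)$ are lower semicontinuous on $J$.

Since $\pi_z$ fixes $M_z$, one has
$|x - \pi_z(x)| \le (1+\lambda(z)) \dist(x,M_z)$ for $x \in \U(a,1/2)$. Thus,
if $a \in A$ and $r \le 1/2$,
\begin{gather*}
 e(A,M_z,r) \le u(z,r) \le (1+\lambda(z))\, e(A,M_z,r), \\
 e(M_z,A,r) \le v(z,r) \le e(M_z,A,\lambda(z) r).
\end{gather*}
Also, $v(z,r) \ge \dist(a,A)$. Consequently, \emph{$M_z$ is a [strong] model of
order $\gamma$ of $A$ at $a$ if and only if $u(z,\cdot)$ is $\gamma$ small and
$v(z,\cdot)$ is $1$ small [$\gamma$ small].}
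\end{miniremark}

\begin{miniremark} \label{mini:norms}
By scaling and the equivalence of norms on $\Pol$, there exists
$1 \le \Gamma < \infty$, determined by $k$ and $n$, such that
\[
 \sum_{i=0}^k r^i \| \Der^i R(a) \| + r \Lip ( R | \B(a,2r) )
 \le \Gamma \sup \{ |R(x)| : x \in \U(a,r) \}
\]
for $R \in \Pol$, $a \in \R^n$, and $r > 0$. Let $\theta = 1/(4\Gamma)$.
\end{miniremark}

\begin{lemma} \label{lem:comparison}
Suppose $z = (a,S,P)$ and $w = (b,S,Q)$ belong to $J$, $0 < r \le 1$,
\[
 |a-b| \le r, \quad v(z,r) \le \theta r, \quad \lambda(z) \le L < \infty,
 \quad s = (L+2) r.
\]

Then
\[
 r^i \| \Der^i (P-Q)(a) \| \le 2 \Gamma \big( u(z,s) + u(w,s) \big)
 \quad \text{for $i = 0, \ldots, k$}.
\]
\end{lemma}

\begin{proof}
Let $R = P - Q = \pi_z - \pi_w$, and let $\mu$ be the supremum of $|R|$ on
$\U(a,r)$. Given $x \in \U(a,r)$, choose $y \in A$ with
$|y - \pi_z(x)| \le \theta r$. Then $|y-a| < (L+1) r$ and $|y-b| < s$, whence
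\[
 |R(y)| \le |y - \pi_z(y)| + |y - \pi_w(y)| \le u(z,s) + u(w,s).
\]
The point $x' = x + S_\natural(y-x)$ has the same projection onto $S$ as $y$,
so $R(x') = R(y)$. Moreover, $|x'-x| = |S_\natural(y - \pi_z(x))| \le \theta r$.
By \ref{mini:norms},
\[
 |R(x)| \le |R(y)| + \theta \Gamma \mu \le u(z,s) + u(w,s) + \mu/4.
\]
Hence $\mu \le 2 ( u(z,s) + u(w,s) )$, and \ref{mini:norms} gives the
conclusion.
\end{proof}

\begin{corollary} \label{cor:unique}
Suppose $z = (a,S,P)$ and $w = (a,S,Q)$ belong to $J$, and $M_z \prec_1 A$,
$A \prec_k M_z$, and $A \prec_k M_w$ at $a$.

Then $P = Q$.
\end{corollary}

\begin{proof}
By \ref{mini:setup} and \ref{lem:comparison},
$r^i \| \Der^i (P-Q)(a) \| = o(r^k)$ as $r \to 0+$ for $i = 0, \ldots, k$. So
all these derivatives vanish.
\end{proof}

\begin{remark}
Controlling a polynomial by its values on a sufficiently dense set is the
content of \cite[2.1, 2.3]{Men19}, where the idea is traced to De Giorgi.
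\end{remark}

\begin{miniremark} \label{rem:differentials}
Suppose $B$ is an $m$ dimensional [strong] model of order $\gamma$ of $A$ at
$a$. Then $\Tan(A,a) = \Tan(B,a)$ by \ref{lem:contact}. If $S$ is admissible
for this plane, the $k$ jet of $B$ at $(a,S)$ is again such a model by
\ref{lem:contact} and \ref{mini:taylor}. By \ref{cor:unique}, it is the only
model of order $k$ of the form $M_{(a,S,P)}$.

Accordingly, the part $\Omega$ of the domain of $\pt \Der^k A$ lying in
$\R^n \times \G(n,m)$ consists of those $(a,S)$ for which some $M_{(a,S,P)}$ is
a model of order $k$ at $a$. This $P$ is unique and will be denoted by
$P_{a,S}$. One has $\pt \Der^k A(a,S) = \Der^k P_{a,S}(a)$.
\end{miniremark}

\section{Differentiability theory for sets} \label{sec:theory}

The four parts of Theorem~B are now proven in order, with $X$, $Y$, and $\tau$
as in its statement. For $S \in \G(n,m)$, let $X_S$ be the set of $a \in X$
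such that $S$ is admissible for $\Tan(A,a)$. Then $X$ is the union of the sets
$X_S$ corresponding to coordinate planes.

\begin{theorem} \label{thm:borel}
The set $\Omega$ and the map $(a,S) \mapsto P_{a,S}$ are Borel, each $X_S$ is a
Borel set, and statement (1) of Theorem~B holds.
\end{theorem}

\begin{proof}
Fix a compact subset $K$ of $\Pol$. For positive integers $i$ and $j$, let
$C_{i,j}$ be the set of $(a,S)$ for which there is $P \in K$ such that
$z = (a,S,P) \in J$ and
\[
 u(z,r) \le r^k/i, \quad v(z,r) \le r/i \qquad \text{for $0 < r < 1/j$}.
\]
These conditions on $z$ are closed and $K$ is compact, so $C_{i,j}$ is closed.
It will be shown that
\[
 \{ (a,S) \in \Omega : P_{a,S} \in K \}
 = \bigcap_{i=1}^\infty \bigcup_{j=1}^\infty C_{i,j}.
\]
The inclusion ``$\subset$'' follows from \ref{mini:setup}. Suppose $(a,S)$
belongs to the right hand side. For each $i$ choose a corresponding
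$z_i = (a,S,P_i)$, and let $L = \sup_i \lambda(z_i) < \infty$ and
$\Delta = 4 \Gamma (L+2)^k$. If $\theta^{-1} \le i \le l$, then
\ref{lem:comparison} gives
\[
 r^p \| \Der^p (P_i - P_l)(a) \| \le \Delta r^k / i
 \quad \text{for $p = 0, \ldots, k$ and all small $r$}.
\]
The derivatives of order less than $k$ thus vanish, and
\[
 |P_i(x) - P_l(x)| \le \Delta |x-a|^k / i \quad \text{for $x \in \R^n$}.
\]
A subsequence of $P_l$ converges to some $P \in K$, and the last inequality
remains true with $P$ in place of $P_l$. Hence $z = (a,S,P) \in J$ satisfies
\[
 u(z,r) \le (1+\Delta) r^k / i, \quad v(z,r) \le (1+\Delta) r / i
 \qquad \text{for all small $r$}.
\]
As $i$ may be arbitrarily large, $M_z$ is a model of order $k$, and the
equation is proven.

Every closed subset of $\Pol$ is a countable union of compact sets, so $\Omega$
and $(a,S) \mapsto P_{a,S}$ are Borel. As $k$ and $m$ are arbitrary, the
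assertion on the differentials follows from \ref{rem:differentials}.

By \ref{mini:setup} and \ref{rem:differentials}, $a \in X_S$ if and only if
$(a,S) \in \Omega$ and, for $z = (a,S,P_{a,S})$, the function $u(z,\cdot)$ is
$\gamma$ small [and so is $v(z,\cdot)$]. This is a Borel condition on $z$ by
lower semicontinuity. Therefore $X_S$ and $X$ are Borel sets. Finally, take
$\gamma = 1$. Then $X = Y$, and for $a \in X_S$ the plane $\tau(a)$ is the
image of the rank $m$ map $\Der \pi_z(a)$, which depends continuously on $z$.
\end{proof}

\begin{remark}
Closed sets similar to $C_{i,j}$ occur in \cite[3.1.1]{Fed69} and
\cite[5.5]{Men19}. There the projection is taken after the countable
operations, which calls for descriptive set theory. The Cauchy property allows
it to be taken first.
\end{remark}

\begin{theorem} \label{thm:cover}
Suppose $S \in \G(n,m)$.

Then the graphs of countably many functions $g : S \to S^\perp$ of class
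$\gamma$ cover $\Hm$ almost all of $X_S$, and all of $X_S$ if $\alpha > 0$.
\end{theorem}

\begin{proof}
Abbreviate $P_a = P_{a,S}$ and $z_a = (a,S,P_a)$. By \ref{mini:setup} and
\ref{thm:borel}, $X_S$ is a countable union of Borel sets $E$, each admitting a
positive integer $j$ such that $\diam E \le 1/(2j)$ and
\[
 \lambda(z_a) \le j, \quad u(z_a,r) \le \theta r, \quad v(z_a,r) \le \theta r
 \qquad \text{for $a \in E$ and $0 < r \le 1/j$}.
\]
Fix $E$ and $j$. Suppose $a, b \in E$ and $r = |a-b| > 0$. Since $b \in A$ and
$\pi_{z_a}(b) = \pi_{z_a}(a + S_\natural(b-a))$,
\[
 r \le |b - \pi_{z_a}(b)| + |\pi_{z_a}(b) - a|
 \le u(z_a,2r) + j |S_\natural(b-a)| \le r/2 + j |S_\natural(b-a)|.
\]
Thus $|a-b| \le 2j |S_\natural(a-b)|$. In particular, $S_\natural | E$ is
injective and $\Hm(E) < \infty$.

Next, $E$ is covered, up to an $\Hm$ null set if $\alpha = 0$, by countably
many subsets $F$ for which
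\[
 \omega(r) = \sup \{ u(z_a,r) : a \in F \} \quad \text{is $\gamma$ small}.
\]
If $\alpha > 0$, take for $i = 1, 2, 3, \ldots$ the set of $a \in E$ with
$u(z_a,r) \le i r^{k+\alpha}$ for $0 < r < 1/i$. If $\alpha = 0$, apply
Egorov's theorem to the Borel functions
$a \mapsto \sup \{ r^{-k} u(z_a,r) : 0 < r < 1/i \}$, which tend to $0$ on $E$
as $i \to \infty$.

For distinct $a, b \in F$ with projections $\xi = S_\natural(a)$ and
$\eta = S_\natural(b)$, Lemma~\ref{lem:comparison} with $r = |a-b|$ and $L = j$
yields
\[
 |\xi-\eta|^i \| \Der^i (P_a - P_b)(\xi) \|
 \le 4 \Gamma \, \omega \big( 2j (j+2) |\xi-\eta| \big)
 \quad \text{for $i = 0, \ldots, k$}.
\]
By \ref{thm:whitney}, some $g : S \to S^\perp$ of class $\gamma$ satisfies
$g(S_\natural(a)) = P_a(a) = S^\perp_\natural(a)$ for $a \in F$. Its graph
contains $F$.
\end{proof}

\begin{theorem} \label{thm:contact}
Suppose $B$ is an $m$ dimensional submanifold of class $\gamma$.

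Then, at $\Hm$ almost all $a \in B \cap X$, the set $B$ is a [strong] model of
order $\gamma$ of $A$, and the conclusions of statement (3) of Theorem~B hold.
\end{theorem}

\begin{proof}
Let $D = A \cap B$. By \ref{mini:density}, $B \prec_1 D$ at $\Hm$ almost all
$a \in B \cap X$; consider such a point. Then $B \prec_1 A$, so
$\Tan(B,a) \subset \Tan(A,a)$. Both are $m$ dimensional planes, hence equal to
the same plane $S$. Let $M$ be the graph of $P_{a,S}|S$ and $N$ the $k$ jet of
$B$ at $(a,S)$. Then
\[
 N \prec_1 B \prec_1 D, \qquad D \subset B \prec_k N, \qquad
 D \subset A \prec_k M.
\]
Corollary~\ref{cor:unique}, applied to $\Clos D$ in place of $A$, gives $M = N$.
As $M$ is a [strong] model of order $\gamma$ of $A$ and
$B \prec_\gamma N \prec_\gamma B$, so is $B$.

In particular, for $i = 1, \ldots, k$ and every plane $T$ admissible for $S$,
the $i$ jet of $B$ at $(a,T)$ is a model of order $i$ of both $A$ and $B$.
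Hence $\pt \Der^i A(a,\cdot) = \pt \Der^i B(a,\cdot)$; the case $i = 0$ is
trivial. If $\alpha = 0$, this completes the proof.

Suppose $\alpha > 0$. Let $W = A$ [$W = A \cup B$] and
$f = | \dist(\cdot,A) - \dist(\cdot,B) |$. By the first paragraph, the sets
\[
 E_j = \{ b \in B : f(x) \le j |x-b|^{k+\alpha}
 \text{ for $x \in W \cap \U(b,1/j)$} \}, \quad j = 1, 2, 3, \ldots,
\]
cover $\Hm$ almost all of $B \cap X$. At $\Hm$ almost all $a \in E_j \cap X$
one has $W \prec_1 B \prec_1 E_j$, by that paragraph and \ref{mini:density}.
For such $a$ and $0 < r < 1/j$,
\[
 f(x) \le j \dist(x,E_j)^{k+\alpha} \le j \, e(W,E_j,r)^{k+\alpha}
 \quad \text{whenever $x \in W \cap \U(a,r)$},
\]
and the right hand side is $o(r^{k+\alpha})$. So $e(A,B,r)$ [and $e(B,A,r)$] is
$o(r^{k+\alpha})$, and \ref{lem:contact}\,(2) gives the conclusion.
\end{proof}

\begin{remark}
The last paragraph is the argument of \cite[4.4]{Men19}, carried out on $W$
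rather than on a parameter plane. See also \cite[Theorem 10]{CZ61} and
\cite[4.4]{KM17}.
\end{remark}

\begin{corollary} \label{cor:rademacher}
Statement (4) of Theorem~B holds.
\end{corollary}

\begin{proof}
By \ref{thm:cover} it suffices to consider $B \cap X$, where $B$ is the graph
of a function $g : S \to S^\perp$ of class $(k,1)$. At $\Hm$ almost all
$a \in B \cap X$, Theorem~\ref{thm:contact} gives
\[
 A \prec_{k+1} B \prec_1 A \qquad [ A \prec_{k+1} B \prec_{k+1} A ],
\]
and $\Der^k g$ is differentiable at $S_\natural(a)$ by Rademacher's theorem.
Let $N$ be the graph of the Taylor polynomial of degree $k+1$ of $g$ at that
point. Taylor's theorem with Peano's remainder yields
$B \prec_{k+1} N \prec_{k+1} B$. Hence $N$ is a [strong] model of order $k+1$
of $A$ at $a$ by \ref{lem:contact}.
\end{proof}

\section{Holes in a stationary varifold near a plane} \label{sec:varifolds}

In this section the size of a hole is bounded by the height of the varifold,
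see \ref{lem:holes}, and Theorem~C is deduced. Throughout, $m \ge 2$,
$S \in \G(n,m)$, $V$ is an $m$ dimensional varifold in an open subset $U$ of
$\R^n$ with $\delta V = 0$, and $A = \spt \|V\|$.

\begin{lemma} \label{lem:holes}
Suppose $b \in S$, $0 < \varrho = \dist(b,A) < \infty$,
$\B(b,2\varrho) \subset U$, and $\dist(x,S) \le h$ for
$x \in A \cap \B(b,2\varrho)$.

Then $\varrho^2 \le 2m(m+2) h^2$.
\end{lemma}

\begin{proof}
Normalise $b = 0$ and $\varrho = 1$. Let $\kappa = m(m+2)$, and suppose
$\kappa h^2 < 1/2$. Define the compact set $C = A \cap \B(0,2)$ and
\[
 \phi(x) = |x|^{-m} + \kappa | S^\perp_\natural(x) |^2
 \quad \text{for $x \ne 0$}.
\]
Suppose $x \in C$ and $T \in \G(n,m)$. The maps
$T^\perp_\natural \circ S_\natural$ and $S^\perp_\natural \circ T_\natural$
have the same Hilbert--Schmidt norm $t$, given by
$t^2 = m - \trace ( S_\natural \circ T_\natural )$. As $|x| \ge 1$, one has
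$|T^\perp_\natural(x)| \le t|x| + h \le (t+h)|x|$. The trace of the Hessian of
$\phi$ on $T$ therefore satisfies
\begin{align*}
 \trace_T \Der^2 \phi(x)
 & = |x|^{-m-2} \big( 2m - \kappa |T^\perp_\natural(x)|^2 / |x|^2 \big)
 + 2 \kappa t^2 \\
 & \ge |x|^{-m-2} ( 2m - 2 \kappa h^2 ) > 0.
\end{align*}

Choose $c$ with $2^{-m} + \kappa h^2 < c < 1$. Then $\phi < c$ on
$C \without \U(0,2)$, whereas $\phi \ge 1$ at a point of $C$ nearest to $0$.
Take a smooth nondecreasing $\eta : \R \to \R$ which vanishes on $(-\infty,c]$
and is positive elsewhere. Take also a smooth $\zeta$ with compact support in
$\U(0,2) \without \{0\}$ which equals $1$ near the compact set
$\{ x \in C : \phi(x) \ge c \}$. The vector field
$g = \zeta \, \eta(\phi) \grad \phi$ satisfies, on $C$ and for every $T$,
\[
 \Div_T g = \eta'(\phi) | T_\natural (\grad \phi) |^2
 + \eta(\phi) \trace_T \Der^2 \phi \ge 0.
\]
The inequality is strict where $\phi > c$, which is the case on a nonempty
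relatively open subset of $A$. Hence $\delta V(g) > 0$, a contradiction.
\end{proof}

\begin{remark}
The function $|x|^{-m}$ is a barrier of the kind familiar from Hopf's lemma;
the second summand of $\phi$ compensates for the tilt of $T$. The concluding
step is the usual maximum principle for varifolds, compare White \cite{Whi10}.
An integral bound on holes of integral varifolds is given in
\cite[\S\,2.1]{BDF25}.
\end{remark}

\begin{theorem} \label{thm:varifold}
Suppose $\boldsymbol{\Theta}^m(\|V\|,x) \ge 1$ for $\|V\|$ almost all $x$.

Then, at $\Hm$ almost all $a \in A \cap S$, there holds $A \prec_l S \prec_l A$
for every positive integer $l$.
\end{theorem}

\begin{proof}
By \cite[2.10.19\,(4)]{Fed69}, $\Hm$ almost all $a \in A \cap S$ satisfy
$\|V\| ( \U(a,r) \without S ) = o(r^m)$. Fix such $a$, and let
$h(r) = e(A,S,r)$. The mean value inequality (see the appendix), applied to
$|S^\perp_\natural|^2$ on the balls $\U(x,r/2)$ with $x \in A \cap \U(a,r/2)$,
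gives
\[
 h(r/2)^2 \le \boldsymbol{\alpha}(m)^{-1} (2/r)^m \,
 \|V\| ( \U(a,r) \without S ) \, h(r)^2
\]
for small $r$. Given $l$, it follows that $h(r/2) \le 2^{-l-1} h(r)$ for small
$r$. Iteration and the monotonicity of $h$ yield $h(r) = O(r^{l+1})$, so
$A \prec_l S$.

If $b \in S \cap \U(a,r)$, then $\varrho = \dist(b,A) < r$ and
$\B(b,2\varrho) \subset \U(a,3r)$. By \ref{lem:holes},
$e(S,A,r)^2 \le 2m(m+2) h(3r)^2$ for small $r$, whence $S \prec_l A$.
\end{proof}

\begin{remark}
In view of \ref{lem:contact}\,(2), this proves Theorem~C. The decay of $h$ is
obtained as in \cite[7.1]{Men19}; only the second paragraph differs.
\end{remark}

\appendix

\section{Standard results employed} \label{sec:appendix}

Besides Whitney's theorem, stated in \ref{thm:whitney}, the table lists what is
quoted from the literature. Its last two entries serve Theorem~C only.

\begin{center}
\begin{tabular}{|l p{235pt}|}
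\hline
Reference & Statement \\
\hline
\cite[2.3.7]{Fed69} & Egorov: on a set of finite measure, a pointwise
convergent sequence of measurable functions converges uniformly outside a set
of arbitrarily small measure. \\
\cite[2.9.11]{Fed69} & Lebesgue: a measurable subset of $\R^m$ has density $1$
at almost all of its points. \\
\cite[3.1.6]{Fed69} & Rademacher: locally Lipschitzian maps between Euclidean
spaces are differentiable almost everywhere. \\
\cite[2.10.19\,(4)]{Fed69} & If $\mu$ is a Radon measure on an open set $U$ and
$E \subset U$ is a Borel set, then $\mu(\U(a,r) \without E) = o(r^m)$ for $\Hm$
almost all $a \in E$. \\
\cite[3.4]{MS73} & Mean value inequality: if $V$ is as in \ref{thm:varifold},
$f \ge 0$ is smooth and convex, $x \in \spt \|V\|$, and $\U(x,s) \subset U$,
then $\boldsymbol{\alpha}(m) s^m f(x) \le \int_{\U(x,s)} f \, \mathrm{d}\|V\|$.
Here $\boldsymbol{\alpha}(m)$ is the volume of the unit ball in $\R^m$. \\
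\hline
\end{tabular}
\end{center}

\end{document}
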